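\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\WB}{\mathit{WB}}
\newcommand{\WP}{\mathit{WP}}
\newcommand{\IA}{\mathit{IA}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rigidity of welded braid groups]{Rigidity of welded braid groups up to multiplexing of crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

%%%%%%%%%% abstract %%%%%%%%%%
\begin{abstract}
The multiplexing of crossings, due to Miyazawa, Wada and Yasuhara,
induces injective endomorphisms of the welded braid group $\WB_n$ whose images have infinite index.
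We prove that it accounts for all injections:
for $n\geq3$, every injective homomorphism from a finite index subgroup of $\WB_n$ to $\WB_n$
is a multiplexing followed by a conjugation in the extended welded braid group.
This determines the automorphism group and the abstract commensurator of $\WB_n$.
For $n\geq5$ we also classify all endomorphisms of $\WB_n$.
The same method shows that the Torelli subgroup $\IA_n$ of $\Aut(F_n)$
and its finite index subgroups are co-Hopfian for $n\geq3$.
\end{abstract}

\maketitle

%%%%%%%%%% Introduction %%%%%%%%%%
\section{Introduction}
An $n$-strand {\em welded braid} is a braid diagram with classical and virtual crossings,
considered up to welded isotopy.
Welded braids form a group $\WB_n$, also called the {\em loop braid group}.
Let $F=F_n$ be the free group with basis $x_1,\ldots,x_n$.
The {\em extended welded braid group} $\Sigma_n$ is the group of automorphisms of $F$ of the form
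\begin{equation}\label{eq-sym}
\gamma(x_i)=w_i\,x_{\pi(i)}^{\varepsilon_i}\,w_i^{-1}\qquad(i=1,\ldots,n),
\end{equation}
where $w_i\in F$, $\varepsilon_i=\pm1$ and $\pi$ is a permutation.
It is the motion group of the $n$-component trivial link in $\mathbb{R}^3$~\cite{G}.
R.~Fenn, R.~Rim\'anyi and C.~Rourke~\cite{FRR} identified $\WB_n$ with the subgroup where all $\varepsilon_i$ are $1$.
The {\em pure welded braid group} $\WP_n$, or {\em McCool group}, is the subgroup where in addition $\pi$ is the identity.
See~\cite{D} for a survey.

For classical braid groups, the automorphisms were determined by J.L.~Dyer and E.K.~Grossman~\cite{DG},
the injective endomorphisms by R.W.~Bell and D.~Margalit~\cite{BM},
the abstract commensurator by C.J.~Leininger and Margalit~\cite{LM},
and all endomorphisms by F.~Castel~\cite{Ca}, in each case apart from a few small $n$.
P.~Bellingeri and L.~Paris~\cite{BP} classified the endomorphisms of the virtual braid groups for $n\geq5$,
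and showed that these groups are {\em co-Hopfian}, that is, their injective endomorphisms are surjective.
As far as we know, the corresponding classification problems for welded braid groups have remained open.

In this paper, we solve them by means of the {\em multiplexing of crossings},
which H.A.~Miyazawa, K.~Wada and A.~Yasuhara~\cite{MWY} introduced in order to construct link invariants.
Applied to welded braids, it gives an injective endomorphism $\mu_{\m}$ of $\WP_n$
for each $n$-tuple $\m$ of non-zero integers, see Section~\ref{sec-multiplexing}.
We show that for $n\geq3$, every injective homomorphism from a finite index subgroup of $\Sigma_n$ to $\Sigma_n$
is conjugate to a multiplexing (Theorem~\ref{th-main}).
For $n\geq5$, we show that an endomorphism of $\WB_n$ is conjugate to a multiplexing
unless its image is abelian or finite (Theorem~\ref{th-all}).
Multiplexing is also a tool in the proof of the first result:
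it puts a copy of the whole group $\WP_n$ inside every finite index subgroup.

As an application, we obtain that $\Out(\WB_n)\cong\Z/2\Z$
and that the abstract commensurator of $\WB_n$ is $\Sigma_n$ for $n\geq3$ (Theorem~\ref{th-comm}).
Our proof applies equally to the group $\IA_n$ of automorphisms of $F$ that act trivially on $H_1(F)$.
It shows that for $n\geq 3$, every injective homomorphism from a finite index subgroup of $\IA_n$ to $\IA_n$
is a conjugation in $\Aut(F)$ (Theorem~\ref{th-IA}).
This extends a theorem of M.R.~Bridson and R.D.~Wade~\cite{BW} on isomorphisms between finite index subgroups.
On the other hand, $\WP_n$ has embeddings into $\IA_n$ that do not come from multiplexing (Example~\ref{ex-exotic}).

%%%%%%%%%% Multiplexing %%%%%%%%%%
\section{Multiplexing of welded braids}
\label{sec-multiplexing}
Automorphisms are composed as maps, and $n\geq2$ throughout.
We identify $w\in F$ with the inner automorphism $u\mapsto wuw^{-1}$.
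Thus $F\subset\WP_n\subset\IA_n$, and $\gamma w\gamma^{-1}=\gamma(w)$ for $\gamma\in\Aut(F)$.
For $I\subset\{1,\ldots,n\}$ put $X_I=\langle x_i\mid i\in I\rangle$, and let $\hat{l}$ denote the complement of $\{l\}$.
For $w\in X_{\hat l}$, let $\alpha_{l,w}$ be the automorphism that sends $x_l$ to $w^{-1}x_lw$ and fixes the other generators.
The map $w\mapsto\alpha_{l,w}$ is an injective homomorphism.
The elements $\alpha_{ij}=\alpha_{i,x_j}$ $(i\neq j)$ generate $\WP_n$~\cite{M}.
We have $\WB_n=\WP_n\rtimes S_n$, where $S_n$ permutes the generators,
and $\Sigma_n$ is the semidirect product of $\WP_n$ and the group of signed permutations.

Let $\m=(m_1,\ldots,m_n)\in\Z^n$.
Up to virtual crossings, a classical crossing at which the $j$th strand passes over the $i$th one represents $\alpha_{ij}^{\pm1}$,
and the multiplexing of~\cite{MWY} replaces it with $\alpha_{ij}^{\pm m_j}$.
We use the following algebraic form of this operation.
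Let $e_{\m}$ be the endomorphism of $F$ with $e_{\m}(x_j)=x_j^{m_j}$,
and let $\Sigma_n(\m)$ be the subgroup of $\Sigma_n$ consisting of the elements~\eqref{eq-sym} with $m_{\pi(i)}=m_i$ for all $i$.
For such an element $\gamma$, we define its {\em multiplexing} $\mu_{\m}(\gamma)$ by
\[
\mu_{\m}(\gamma)(x_i)=e_{\m}(w_i)\,x_{\pi(i)}^{\varepsilon_i}\,e_{\m}(w_i)^{-1}.
\]
This does not depend on the choice of $w_i$, which is unique up to right multiplication by a power of $x_{\pi(i)}$.
Evaluating on generators, we see that
\begin{equation}\label{eq-intertwine}
\mu_{\m}(\gamma)\circ e_{\m}=e_{\m}\circ\gamma .
\end{equation}
If $\delta(x_i)=vx_k^{\pm1}v^{-1}$, then by~\eqref{eq-intertwine}
the conjugating words in $\mu_{\m}(\gamma)\mu_{\m}(\delta)(x_i)$ and in $\mu_{\m}(\gamma\delta)(x_i)$
are both $e_{\m}(\gamma(v)w_k)$.
Hence $\mu_{\m}\colon\Sigma_n(\m)\to\Sigma_n$ is a homomorphism.
It fixes the signed permutations in $\Sigma_n(\m)$, and
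\[
\mu_{\m}(\alpha_{l,w})=\alpha_{l,e_{\m}(w)}\quad(w\in X_{\hat l}),\qquad \mu_{\m}(w)=e_{\m}(w)\quad(w\in F).
\]
If no $m_j$ is zero, then $e_{\m}$ is injective, and so is $\mu_{\m}$ by~\eqref{eq-intertwine}.
When all $m_j$ are equal to $m$, we write $e_m$ and $\mu_m$; the latter is defined on all of $\Sigma_n$.
Our main result says that there are no other injections.

\begin{theorem}
\label{th-main}
Let $n\geq3$, let $G$ be a finite index subgroup of $\Sigma_n$, and let $f\colon G\to\Sigma_n$ be an injective homomorphism.
Then there are a unique $n$-tuple $\m$ of positive integers and a unique $\beta\in\Sigma_n$ such that
$G\subset\Sigma_n(\m)$ and
\[
f(\gamma)=\beta\,\mu_{\m}(\gamma)\,\beta^{-1}\qquad\text{for all }\gamma\in G.
\]
\end{theorem}

For the group $\WB_n$ itself, injectivity need not be assumed.
Note that $\mu_0$ restricts to the projection $\WB_n\to S_n$.

\begin{theorem}
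\label{th-all}
Let $n\geq5$ and $2\leq k\leq n$.
Up to conjugation in $\WB_k$, every homomorphism $f\colon\WB_n\to\WB_k$ satisfies one of the following.
\begin{enumerate}
\item The image of $f$ is abelian.
\item $k=n$ and $f=\mu_m$ for some $m\in\Z$.
\item $k=n=6$ and $f$ is $\mu_0$ followed by a non-inner automorphism of $S_6$.
\end{enumerate}
\end{theorem}

\begin{remark}
The maps $\mu_m$ themselves are not new.
The restriction of $\mu_m$ to the classical braid group is a representation of M.~Wada~\cite{W},
which V.~Shpilrain~\cite{S} proved to be faithful for $m\neq0$.
Extensions of Wada's representations to welded braids were studied by V.G.~Bardakov and Bellingeri~\cite{BB}.
The use of a separate weight for each strand comes from~\cite{MWY}.
\end{remark}

%%%%%%%%%% Commensurators %%%%%%%%%%
\section{Commensurators and the co-Hopf property}
The {\em abstract commensurator} of a group consists of the isomorphisms between its finite index subgroups,
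two of them being identified when they agree on a finite index subgroup.
Theorem~\ref{th-main} has the following consequences.

\begin{theorem}
\label{th-comm}
Let $n\geq3$.
\begin{enumerate}
\item Every isomorphism between finite index subgroups of $\Sigma_n$ is the conjugation by a unique element of $\Sigma_n$.
Thus the abstract commensurator of $\WB_n$ is $\Sigma_n$.
\item $\Aut(\WP_n)\cong\Aut(\Sigma_n)\cong\Sigma_n$ and $\Out(\WB_n)\cong\Z/2\Z$.
\item Every injective endomorphism of $\WB_n$ is $\mu_m$ for some $m\neq0$, followed by an inner automorphism.
Its image has infinite index unless $m=\pm1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that no $m_j$ is zero and that, say, $|m_1|\geq2$.
By~\eqref{eq-intertwine}, the image of $\mu_{\m}$ preserves $e_{\m}(F)$.
For $k\geq1$, the element $(x_1x_2)^kx_3^{m_3}(x_1x_2)^{-k}$ is not in $e_{\m}(F)$.
Hence the image of $\mu_{\m}$ contains no positive power of $x_1x_2$, and has infinite index.
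Together with Theorem~\ref{th-main}, this proves (1) and the last assertion of (3).

By (1), the automorphism group of a finite index subgroup is its normalizer in $\Sigma_n$.
Let $\nu$ be the automorphism that inverts every $x_i$.
Passing to signed permutations, we see that $\beta S_n\beta^{-1}\subset\WB_n$ if and only if $\beta\in\WB_n\cup\WB_n\nu$.
Since $\nu$ normalizes $\WB_n$, this gives (2).
It also gives (3), because $\WB_n\subset\Sigma_n(\m)$ forces all $m_j$ to be equal,
and the conjugation by $\nu$ is $\mu_{-1}$ on $\WB_n$.
\end{proof}

B.~Farb and M.~Handel~\cite{FH} proved that for $n\geq4$,
every injective homomorphism from a finite index subgroup of $\Out(F_n)$ to $\Out(F_n)$ is a conjugation.
S.~Hensel, C.~Horbez and Wade~\cite{HHW} extended this to the Torelli subgroup of $\Out(F_n)$, again for $n\geq4$.
For automorphism groups, Bridson and Wade~\cite{BW} proved that
the abstract commensurators of $\Aut(F_n)$ and $\IA_n$ are both $\Aut(F_n)$ for $n\geq3$.
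In the following theorem, the image is not assumed to have finite index.

\begin{theorem}
\label{th-IA}
Let $n\geq3$, and let $G$ be a finite index subgroup of $\IA_n$.
Every injective homomorphism $f\colon G\to\IA_n$ is the conjugation by an element of $\Aut(F_n)$.
In particular, $G$ is co-Hopfian.
\end{theorem}

The last assertion follows from the first, since such a conjugation preserves the index in $\IA_n$.

%%%%%%%%%% Proof of Theorems %%%%%%%%%%
\section{Proof of Theorems~\ref{th-main} and~\ref{th-IA}}
We assume $n\geq3$ in this section, and write $[u]$ for the homology class of an element $u$ of a free group.
The following classical facts on finitely generated free groups are used freely; see~\cite{LS}.
Roots are unique, the normalizer of a non-trivial cyclic subgroup is cyclic,
and the centralizer of a non-cyclic subgroup is trivial.
Free factors are malnormal, and the intersection of two free factors is a free factor of each of them.
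By a theorem of J.~Nielsen, an automorphism of $F_2$ that acts trivially on homology is inner.
Consequently, two primitive elements of $F_2$ with the same homology class are conjugate.

We also need the following observation.
\begin{equation}\label{eq-gen}
\text{If $C$ and $u$ generate the free group $C*\langle t\rangle$, then $u\in Ct^{\pm1}C$.}
\end{equation}
Indeed, we may assume that the reduced word $u$ begins and ends with $t^{\pm1}$.
The same is then true of its non-trivial powers, which are at least as long as $u$.
So no cancellation occurs in an alternating product of such powers and non-trivial elements of $C$,
and this product can be $t$ only if $u=t^{\pm1}$.

Two deeper results are quoted.
The first is due to D.J.~Collins and to M.~Bestvina, K.-U.~Bux and Margalit.

\begin{theorem}[\cite{Co,BBM}]
\label{th-cd}
The group $\WP_n$ has cohomological dimension $n-1$, and $\IA_n/F$ has cohomological dimension $2n-4$.
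In particular, they are torsion-free and contain no copy of $\Z^n$ and $\Z^{2n-3}$, respectively.
\end{theorem}

The second describes the canonical cyclic JSJ tree of a free group relative to a subgroup $A$.
The vertex fixed by $A$ is a rigid vertex of this tree.
The theory goes back to Z.~Sela, and we use the version of V.~Guirardel and G.~Levitt.

\begin{theorem}[{\cite[Sections 3 and 4]{GL}}]
\label{th-JSJ}
Let $D$ be a finitely generated free group, and let $A$ be a finitely generated non-cyclic subgroup that lies in no proper free factor of $D$.
Let $\Aut_A(D)$ be the group of automorphisms fixing $A$ pointwise.
Then $D$ acts on a tree $T$, possibly a point, with the following properties.
\begin{enumerate}
\item Edge stabilizers are infinite cyclic, and $A$ fixes a unique vertex $v$.
\item Each $\theta\in\Aut_A(D)$ induces an automorphism of $T$ with $\theta(up)=\theta(u)\theta(p)$ for $u\in D$ and $p\in T$.
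\item A finite index subgroup of $\Aut_A(D)$ fixes the stabilizer $D_v$ pointwise.
\end{enumerate}
\end{theorem}

We begin with three lemmas on automorphisms that conjugate one element by a whole subgroup.

\begin{lemma}
\label{lem-factor}
Let $D$ be a finitely generated free group, $A$ a finitely generated non-cyclic subgroup, and $1\neq y\in D$.
Suppose that there is a homomorphism $A\to\Aut_A(D)$, $a\mapsto\theta_a$, such that $\theta_a(y)=a^{-1}ya$.
Then $A$ lies in a proper free factor of $D$.
\end{lemma}

\begin{proof}
Suppose not, and take $T$ and $v$ as in Theorem~\ref{th-JSJ}.
There is a finite index subgroup $A_0$ of $A$ such that $\theta_a$ fixes $D_v$ pointwise for $a\in A_0$.
Since $A_0$ is not cyclic, it does not centralize $y$.
Hence $y\notin D_v$.
Let $s$ be the first edge of the segment from $v$ to $yv$, and let $a\in A_0$.
By the uniqueness of $v$, we have $\theta_a(v)=v$, and so $\theta_a(yv)=a^{-1}yv$.
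Therefore $\theta_a(s)=a^{-1}s$.
As $D_s\subset D_v$, it follows that $D_s=\theta_a(D_s)=a^{-1}D_sa$.
Thus $A_0$ normalizes an infinite cyclic group, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lem-normal}
Let $C$ be a free factor of corank one in a finitely generated free group $D$,
let $A\subset C$ be a non-cyclic subgroup, and let $y\in D\setminus C$.
Suppose that for each $a\in A$ there is an automorphism $\theta_a$ of $D$ that acts trivially on homology,
fixes $C$ pointwise, and sends $y$ to $a^{-1}ya$.
Then there is $t$ with $D=C*\langle t\rangle$ for which one of the following holds.
\begin{enumerate}
\item[(S)] $y$ is a positive power of $t$.
\item[(E)] $y=tct^{-1}$ with $1\neq c\in C$, and $\theta_a(t)=a^{-1}tr_a$, where $r_a\in C$ commutes with $c$ and $[r_a]=[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=C*\langle t\rangle$.
Replacing $t$ with an element of $Ct^{\pm1}$, we may assume that the normal form of $y$ is
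\[
y=t^{\varepsilon_1}c_1t^{\varepsilon_2}c_2\cdots t^{\varepsilon_k}c_k,\qquad \varepsilon_1=1,
\]
where $\varepsilon_i=\pm1$, $c_i\in C$, and $c_i\neq1$ if $i<k$ and $\varepsilon_i\neq\varepsilon_{i+1}$.
Put $\varepsilon_{k+1}=1$.
By~\eqref{eq-gen} and the assumption on homology, $\theta_a(t)=l_atr_a$ with $l_a,r_a\in C$ and $[l_a]+[r_a]=0$.
Compare the normal forms of $\theta_a(y)$ and $a^{-1}ya$.
We obtain $l_a=a^{-1}$ and, for each $i\leq k$ and all $a\in A$, the following relation.
\[
\begin{array}{c|cccc}
(\varepsilon_i,\varepsilon_{i+1})&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\ \hline
\text{relation}&r_ac_i=c_ia&r_ac_i=c_ir_a&ac_i=c_ia&ac_i=c_ir_a
\end{array}
\]
If all $\varepsilon_i$ are $1$, then $c_1^{-1}c_i$ centralizes $A$ for each $i$.
So $y=(tc_1)^k$, and (S) holds with $tc_1$ in place of $t$.
Otherwise the pair $(1,-1)$ occurs, and all the $r_a$ lie in one cyclic group.
Since $A$ is not cyclic, this excludes the pairs $(1,1)$ and $(-1,-1)$.
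The pair $(-1,1)$ forces $c_i=1$, and so it can occur only for $i=k$.
Hence $y=tc_1t^{-1}$, and (E) holds.
\end{proof}

\begin{lemma}
\label{lem-dichotomy}
Let $g\colon\WP_n\to\IA_n$ be an injective homomorphism with $g(F)\subset F$.
Put $y_i=g(x_i)$, and write $y_i$ as a positive power of an element $z_i$ that is not a proper power.
Then one of the following holds.
\begin{enumerate}
\item $z_1,\ldots,z_n$ is a basis of $F$.
\item There is a decomposition $F=C*\langle t\rangle$ with $y_1,\ldots,y_{n-1}\in C$ such that
every element of $\IA_n$ fixing $y_1,\ldots,y_{n-1}$ fixes $C$ pointwise,
and $g(\alpha_{n,w})(t)=g(w)^{-1}t$ for all $w$ in the commutator subgroup of $X_{\hat n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ is a homomorphism, $g(\gamma)(g(w))=g(\gamma(w))$ for $\gamma\in\WP_n$ and $w\in F$.
Put $A_I=g(X_I)$, and let $C_I$ be the smallest free factor of $F$ containing $A_I$.
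An automorphism that preserves $A_I$ preserves $C_I$.

Let $|I|\geq2$ and $j\notin I$.
For $a=g(w)\in A_I$, put $\theta_a=g(\alpha_{j,w})$.
This automorphism fixes $A_I$ pointwise and sends $y_j$ to $a^{-1}y_ja$, so it preserves $C_{I\cup\{j\}}$.
By Lemma~\ref{lem-factor}, $\rank C_I<\rank C_{I\cup\{j\}}$.
All these ranks lie between $2$ and $n$.
Therefore
\[
\rank C_I=|I|\quad\text{and}\quad y_j\notin C_I\qquad(|I|\geq2,\ j\notin I),
\]
and $C_{\{1,\ldots,n\}}=F$.
For distinct $i,j,k$, the group $C_{ij}\cap C_{ik}$ is a proper free factor of $C_{ij}$ containing $y_i$.
It is thus equal to $\langle z_i\rangle$, and $z_i$ is primitive in $C_{ij}$.
Moreover,
\begin{equation}\label{eq-pair}
\text{an element of $\IA_n$ that fixes $y_i$ and $y_j$ fixes $C_{ij}$ pointwise.}
\end{equation}
Indeed, its restriction to $C_{ij}$ is inner by Nielsen's theorem, and it fixes a non-cyclic subgroup.

We show by induction on $|I|\geq2$ that $C_I$ is generated by the groups $C_{ik}$ with $i,k\in I$.
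Suppose that this holds for $I$, and let $i\in I$ and $j\notin I$.
By~\eqref{eq-pair}, each $\theta_a$ fixes $C_I$ pointwise.
So Lemma~\ref{lem-normal} applies to $A_I\subset C_I\subset C_{I\cup\{j\}}$ and $y_j$.
We say that $(I,j)$ has type (S) or (E) accordingly.
In type (S), we have $t=z_j\in C_{ij}$.
In type (E), the class $[y_i]=[r_{y_i}]$ is a rational multiple of $[c]=[y_j]$, and hence
\begin{equation}\label{eq-parallel}
[z_i]=\pm[z_j]\qquad\text{for all }i\in I.
\end{equation}
It follows that $z_j=sz_i^{\pm1}s^{-1}$ for some $s\in C_{ij}$.
Then $s^{-1}t$ conjugates $c$ into $\langle z_i\rangle\subset C_I$, and $s^{-1}t\in C_I$ by malnormality.
In both types, $C_I$ and $C_{ij}$ generate $C_{I\cup\{j\}}$.
This completes the induction, and shows that every pair $(I,j)$ has a type.

Suppose that some $(I,j)$ has type (E), and take $i\in I$.
By~\eqref{eq-parallel}, the class $[z_i]$ lies in $H_1(C_{\hat\imath})$, so $(\hat\imath,i)$ has type (E) as well.
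By~\eqref{eq-parallel} again, all the $[z_k]$ agree up to sign.
Hence $(\hat n,n)$ has type (E).
If $a$ is in the commutator subgroup of $A_{\hat n}$, then $[r_a]=0$.
Since $r_a$ commutes with $c$ and $[c]=[y_n]\neq0$, we get $r_a=1$.
Thus (2) holds with $C=C_{\hat n}$.

Suppose now that all pairs have type (S).
Then $F=C_{12}*\langle z_3\rangle*\cdots*\langle z_n\rangle$ and $C_{123}=C_{13}*\langle z_2\rangle$.
The automorphism $\theta=g(x_1\alpha_{21})=y_1\,g(\alpha_{21})$ fixes $y_1$ and $y_2$, while $g(\alpha_{21})$ fixes $y_1$ and $y_3$.
By~\eqref{eq-pair}, $\theta$ fixes $C_{12}$ pointwise and acts on $C_{13}$ as the conjugation by $y_1$.
Its fixed subgroup in $C_{13}*\langle z_2\rangle$ is therefore $\langle z_1\rangle*\langle z_2\rangle$.
Hence $C_{12}=\langle z_1,z_2\rangle$, and (1) holds.
\end{proof}

We treat the two theorems together.
Let $(\mathcal{A},\mathcal{P})$ be $(\Sigma_n,\WP_n)$ in {\em Case W} and $(\Aut(F),\IA_n)$ in {\em Case IA}.
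In the next three lemmas, $G_0$ is a subgroup of finite index $d$ in $\mathcal{P}$ that is normal in $\mathcal{A}$,
and $f\colon G_0\to\mathcal{P}$ is any injective homomorphism.
The lemmas then also apply to $\gamma\mapsto f(\delta\gamma\delta^{-1})$ for each $\delta\in\mathcal{A}$.
In other words, they hold for the basis $\delta(x_1),\ldots,\delta(x_n)$ as well as for $x_1,\ldots,x_n$.

The group $G_0$ contains all $d$th powers in $\mathcal{P}$, and in particular $\mu_d(\alpha_{ij})=\alpha_{ij}^d$.
So multiplexing turns $f$ into an injective homomorphism defined on the whole pure welded braid group,
\[
g=f\circ\mu_d\colon\WP_n\longrightarrow\mathcal{P},\qquad g(x_j)=f(x_j^d).
\]

\begin{lemma}
\label{lem-inner}
For each $j$, the automorphism $f(x_j^d)$ is inner.
\end{lemma}

\begin{proof}
\noindent
{\bf Case W}.~
The stabilizer of $x_1$ in $\WP_n$ maps onto $\WP_n/F$ with central kernel $\langle x_1\rangle$.
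The exponent sum of $x_1$ in the word $w_2$ of~\eqref{eq-sym} is a homomorphism $\WP_n\to\Z$ that sends $x_1$ to $1$.
So this stabilizer is isomorphic to $\Z\times(\WP_n/F)$.
By Theorem~\ref{th-cd}, $\WP_n/F$ is torsion-free and contains no $\Z^{n-1}$.

The group $N=g^{-1}(F)$ is free and is normal in $\WP_n$.
Since the $\alpha_{ij}$ with $j$ fixed generate $\Z^{n-1}$, the group $N$ contains an element $\tau=\prod_{i\neq j}\alpha_{ij}^{k_i}\neq1$.
Choose $i$ with $k_i\neq0$, and suppose that $k_l\neq k_i$ for some $l\neq j$.
We have $\tau\alpha_{li}\tau^{-1}=\alpha_{l,w}$ with $w=x_j^{k_l-k_i}x_ix_j^{k_i-k_l}$.
Hence $N$ contains the non-trivial elements
\[
\tau x_i\tau^{-1}x_i^{-1}=\tau(x_i)x_i^{-1}\in X_{ij}
\qquad\text{and}\qquad
\tau\alpha_{li}\tau^{-1}\alpha_{li}^{-1}=\alpha_{l,wx_i^{-1}}.
\]
The second one fixes $X_{ij}$ pointwise, so they generate $\Z^2$.
This is impossible in a free group.
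Therefore all the $k_l$ are equal, and $\tau=x_j^{-k_i}$.
Since $\WP_n/F$ is torsion-free, $x_j\in N$.

\noindent
{\bf Case IA}.~
We may assume that $j=1$.
The group $N=f^{-1}(F)$ is free and is normal in $G_0$.
Let $X'$ be the commutator subgroup of $X_{12}$.
Let $M\subset\IA_n$ be the group of automorphisms that fix $x_1,x_2$ and send $x_l$ into $X'x_lX'$ for $l\geq3$.
It is a direct product of $2n-4$ copies of $X'$, and it commutes with $X_{12}$.

We claim that $N\cap M$ is trivial.
Otherwise, by taking commutators, we see that $N$ meets one of the factors non-trivially.
By symmetry, let it be the factor consisting of the automorphisms $\rho_v\colon x_3\mapsto x_3v$ $(v\in X')$.
The non-trivial group $V=\{v\in X'\mid\rho_v\in N\}$ is normalized by a finite index subgroup of $X'$, so it is not cyclic.
Choose non-commuting elements $v,a\in V$.
Replacing $a$ with $a^d$, we may assume that $b=x_3ax_3^{-1}$ is in $G_0$.
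Put $u=vav^{-1}a^{-1}\in V$.
Then $N$ contains both $\rho_vb\rho_v^{-1}b^{-1}=x_3ux_3^{-1}$ and $\rho_u$.
Since $\rho_u$ fixes $x_3ux_3^{-1}$ and no non-trivial power of $\rho_u$ is inner, they generate $\Z^2$.
This contradiction proves the claim.

The group $M\cap G_0$ contains $\Z^{2n-4}$.
By Theorem~\ref{th-cd}, $N$ contains a non-trivial element $x_1^{dk}\tau$ with $\tau\in M\cap G_0$.
Its commutators with the elements of $M\cap G_0$ lie in $N\cap M$.
So $\tau$ centralizes a finite index subgroup of $M$, and $\tau=1$.
Since $\IA_n/F$ is torsion-free, $x_1^d\in N$.
\end{proof}

\begin{lemma}
\label{lem-basis}
There is a basis $z_1,\ldots,z_n$ of $F$ such that $f(x_j^d)$ is a positive power of $z_j$ for each $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-inner}, we can apply Lemma~\ref{lem-dichotomy} to $g$.
Suppose that (2) holds.

\noindent
{\bf Case W}.~
Take $w\neq1$ in the commutator subgroup of $X_{\hat n}$, and put $a=g(w)$ and $\theta=g(\alpha_{n,w})$.
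Then $\theta^k$ fixes $C$ and sends $t$ to $a^{-k}t$.
Some $x_i$ has non-zero exponent sum in $t$.
In its cyclic normal form, there are two cyclically consecutive letters $t^{\pm1}$ of the same sign
(they coincide if there is only one such letter).
The element $c\in C$ between them is changed by $\theta^k$ into $ca^{-k}$ or $a^kc$, and no letter $t^{\pm1}$ cancels.
So the cyclic length of $\theta^k(x_i)$ tends to infinity.
This is impossible, because $\theta\in\WP_n$ preserves the conjugacy class of $x_i$.

\noindent
{\bf Case IA}.~
For $v$ in the commutator subgroup of $e_d(X_{\hat n})$,
consider the automorphisms $\lambda_v\colon x_n\mapsto v^{-1}x_n$ and $\rho_v\colon x_n\mapsto x_nv$, which fix the other generators.
Both are in $G_0$ for all $v$ in a finite index subgroup $V$.
The groups $f(\lambda_V)$ and $f(\rho_V)$ fix $y_1,\ldots,y_{n-1}$, and hence fix $C$ pointwise.
By~\eqref{eq-gen}, they lie in the group $C\times C$ of automorphisms $t\mapsto l^{-1}tr$ $(l,r\in C)$.
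They are non-abelian and commute with each other.
One of the two projections of $f(\lambda_V)$ is non-abelian, so the same projection of $f(\rho_V)$ is trivial.
Then the other projection of $f(\rho_V)$ is non-abelian, and that of $f(\lambda_V)$ is trivial.
Therefore both coordinates of $f(\lambda_v\rho_v)$ are non-trivial for $1\neq v\in V$.
But if $v=e_d(w)$, then $f(\lambda_v\rho_v)=g(\alpha_{n,w})$ has $r=1$, a contradiction.
\end{proof}

The subgroup $\mu_d(\WP_n)$ has infinite index in $G_0$ when $d\geq2$.
The next lemma lets us recover $f$ outside this subgroup.

\begin{lemma}
\label{lem-extend}
For each $l$, there is a homomorphism $h\colon X_{\hat l}\to F$ such that
$h(u)=f(u)$ whenever $u\in X_{\hat l}\cap G_0$ and $f(u)\in F$.
\end{lemma}

\begin{proof}
Take $z_1,\ldots,z_n$ as in Lemma~\ref{lem-basis}, and put $C=\langle z_j\mid j\neq l\rangle$.
Let $E$ be the normal closure in $X_{\hat l}$ of the elements $x_j^d$ $(j\neq l)$.
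By Lemma~\ref{lem-inner}, $f$ sends all conjugates of $x_1^d,\ldots,x_n^d$ into $F$.
So $f(E)\subset F$.
For $k\in E$, the automorphism $\alpha_{l,k}$ is in $G_0$.
By the uniqueness of roots, $\theta_k=f(\alpha_{l,k})$ fixes $C$ pointwise and sends $z_l$ to $f(k)^{-1}z_lf(k)$.
It also fixes $f(E)$ pointwise.
For $k=x_j^d$ $(j\neq l)$ the fixed subgroup of $\theta_k$ is $C$, and hence $f(E)\subset C$.

Let $u\in X_{\hat l}$ and $y=f(ux_l^du^{-1})$.
Since $\alpha_{l,k}$ sends $ux_l^du^{-1}$ to $uk^{-1}x_l^dku^{-1}$, we have
\[
\theta_k(y)=f(uku^{-1})^{-1}\,y\,f(uku^{-1})\qquad(k\in E).
\]
The group $f(E)$ is not cyclic, so some $\theta_k$ moves $y$, and $y\notin C$.
Define $h(u)\in C$ to be the part of the reduced word $y$ that precedes the first letter $z_l^{\pm1}$.
Comparing these parts on both sides, we get $h(u)f(k)^{-1}=f(uku^{-1})^{-1}h(u)$, that is,
\[
f(uku^{-1})=h(u)f(k)h(u)^{-1}\qquad\text{for all }k\in E.
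\]
As $f(E)$ has trivial centralizer in $F$, this identity characterizes $h(u)$ among the elements of $F$.
It follows that $h$ is a homomorphism, and that $h(u)=f(u)$ if $u\in G_0$ and $f(u)\in F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-main} and~\ref{th-IA}]
The group $\mathcal{P}$ is normal in $\mathcal{A}$ and is finitely generated (for $\IA_n$, by a theorem of W.~Magnus).
Hence there is a subgroup $G_0\subset G$, of finite index $d$ in $\mathcal{P}$ and normal in $\mathcal{A}$,
such that $f(G_0)\subset\mathcal{P}$.

Call $b\in F$ {\em admissible} if $b=\delta(x_i)$ for some $\delta\in\mathcal{A}$ and some $i$.
By Lemmas~\ref{lem-inner} and~\ref{lem-extend}, for each admissible $b$ there is a unique $r(b)\in F$ with $f(b^d)=r(b)^d$.
Let $e$ be the endomorphism of $F$ with $e(x_j)=r(x_j)$.
We claim that $r(b)=e(b)$ for all admissible $b$.

The group $\mathcal{A}$ is generated by signed permutations together with the $\alpha_{ij}^{\pm1}$ in Case~W,
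and with the elementary Nielsen automorphisms in Case~IA.
If $\sigma$ is one of these generators, then each $\sigma(x_i)$ involves at most two of the $x_j$.
Suppose that the claim holds for $b_j=\delta(x_j)$ $(j=1,\ldots,n)$, and let $b=\delta\sigma(x_i)$.
Since $n\geq3$, we have $b\in\langle b_j\mid j\neq l\rangle$ for some $l$.
Let $h$ be the homomorphism on this subgroup given by Lemma~\ref{lem-extend} for the basis $b_1,\ldots,b_n$.
It agrees with $r$ on admissible elements.
So $h(b_j)=e(b_j)$ for $j\neq l$, and $r(b)=h(b)=e(b)$.
The claim follows by induction on the word length of $\delta$.

For $\gamma\in G$, we have $f(\gamma)(f(x_j^d))=f(\gamma(x_j)^d)$.
Taking $d$th roots and using the claim, we obtain
\begin{equation}\label{eq-final}
f(\gamma)\circ e=e\circ\gamma\qquad(\gamma\in G).
\end{equation}
By Lemma~\ref{lem-basis}, $e(x_j)=z_j^{m_j}$ for a basis $z_1,\ldots,z_n$ and positive integers $m_j$.
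That is, $e=\beta\circ e_{\m}$, where $\beta\in\Aut(F)$ sends $x_j$ to $z_j$.

\noindent
{\bf Case IA}.~
Apply Lemma~\ref{lem-basis} to the basis $x_1x_2,\,x_1x_2^2,\,x_3,\ldots,x_n$.
Since $z_1^{m_1}z_2^{m_2}$ and $z_1^{m_1}z_2^{2m_2}$ are not proper powers, they form a basis together with $z_3,\ldots,z_n$.
The determinant in homology gives $m_1m_2=1$.
In the same way, all $m_j$ are $1$.
So $e=\beta$, and $f(\gamma)=\beta\gamma\beta^{-1}$ by~\eqref{eq-final}.

\noindent
{\bf Case W}.~
Let $\gamma\in G$ be as in~\eqref{eq-sym}.
By~\eqref{eq-final}, the automorphism $\beta^{-1}f(\gamma)\beta$ sends $x_i^{m_i}$
to the $m_{\pi(i)}$th power of the primitive element $e_{\m}(w_i)x_{\pi(i)}^{\varepsilon_i}e_{\m}(w_i)^{-1}$.
Hence $m_{\pi(i)}=m_i$ and $\beta^{-1}f(\gamma)\beta=\mu_{\m}(\gamma)$.

It remains to see that $\beta\in\Sigma_n$.
Since $\beta\alpha_{ij}^{dm_j}\beta^{-1}=f(\alpha_{ij}^d)\in\WP_n$,
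the conjugacy class of $u=\beta^{-1}(x_k)$ is fixed by a non-trivial power of every $\alpha_{ij}$.
Suppose that the cyclically reduced form of $u$ involves two different generators $x_i$ and $x_l$, and take $j\neq i,l$.
Write this cyclic word as an alternating product of powers of $x_i$ and non-trivial elements $c\in X_{\hat\imath}$.
The automorphism $\alpha_{ij}^p$ replaces each $c$ with $x_j^pcx_j^{-p}$, and some $c$ is not a power of $x_j$.
So the cyclic length of $\alpha_{ij}^p(u)$ tends to infinity, a contradiction.
Therefore each primitive element $\beta^{-1}(x_k)$ is conjugate to some $x_i^{\pm1}$, and $\beta\in\Sigma_n$.
Finally, $\m$ and $\beta$ are unique because $f(x_j^d)=\beta(x_j)^{dm_j}$.
\end{proof}

\begin{remark}
The plan of first recognizing the inner automorphisms and then studying the induced map on $F$ is an old one.
It was used by Dyer and E.~Formanek~\cite{DF} to show that all automorphisms of $\Aut(F_n)$ are inner,
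and by Bridson and Wade~\cite{BW} for commensurations.
Here the induced map may have an image of infinite index, and Lemma~\ref{lem-dichotomy} is what controls it.
\end{remark}

%%%%%%%%%% Proof of Theorem %%%%%%%%%%
\section{Proof of Theorem~\ref{th-all}}
We use a special case of the Nielsen realization for free products, proved by Hensel and D.~Kielak.

\begin{theorem}[\cite{HK}]
\label{th-HK}
Let $S$ be a finite subgroup of $\Sigma_n$.
Then $F\rtimes S$ acts on a tree $T$ with finite quotient in such a way that
the edge stabilizers in $F$ are trivial,
and the non-trivial vertex stabilizers in $F$ are exactly the conjugates of $\langle x_1\rangle,\ldots,\langle x_n\rangle$.
\end{theorem}

\begin{lemma}
\label{lem-finite}
Every finite subgroup $S$ of $\WB_n$ is conjugate in $\WB_n$ to a subgroup of $S_n$.
\end{lemma}

\begin{proof}
Take $T$ as in Theorem~\ref{th-HK}.
After a subdivision, $S$ fixes a vertex.
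The graph $F\backslash T$ is a tree, since $F$ is generated by vertex stabilizers.
Let $Y$ be a maximal non-empty $S$-invariant subtree of $T$ that embeds in $F\backslash T$.
Suppose that $Y$ does not map onto $F\backslash T$.
Then there is an edge $s$ at a vertex $v\in Y$ whose image is not in the image of $Y$.
If $\gamma\in S$ fixes the image of $s$, then $\gamma v=v$ and $\gamma s=us$ for some $u$ in the stabilizer $F_v$.
Since $\gamma\in\WB_n$ cannot invert a conjugate of $x_i$, it commutes with $u$.
So $\gamma^ks=u^ks$ for all $k$, and $u=1$ because $\gamma$ has finite order.
It follows that $Y\cup Ss$ embeds in $F\backslash T$, contrary to maximality.

Thus $F$ is the free product of the stabilizers of the vertices of $Y$.
This gives a basis $b_1,\ldots,b_n$ that is permuted by $S$, with $b_i$ conjugate to $x_i$.
If $\beta\in\WP_n$ sends $x_i$ to $b_i$, then $\beta^{-1}S\beta\subset S_n$.
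\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-all}]
We have $\pi\alpha_{ij}\pi^{-1}=\alpha_{\pi(i)\pi(j)}$ for $\pi\in S_n$.
If $f$ is not injective on $S_n$, then it kills the alternating group.
So all the $\alpha_{ij}$ have the same image, and so do all transpositions.
Since $\alpha_{12}$ commutes with $(3\,4)$, the image of $f$ is abelian.

Suppose that $f$ is injective on $S_n$.
By Lemma~\ref{lem-finite}, we have $k=n$, and we may assume that $f$ restricts to an automorphism of $S_n$.
We may also assume that this automorphism is the identity, unless $n=6$ and it is not inner.
Put $\gam ma_{ij}=f(\alpha_{ij})$, and let $H$ be the image under $f$ of the symmetric group on $\{3,\ldots,n\}$.
Then $\gamma_{12}$ commutes with $H$, with $\gamma_{32}$ and with $\gamma_{34}$.
The permutation of $\gamma_{12}$ centralizes $H$, so it is trivial or $f((1\,2))$.
Since $(1\,2)$ and $(2\,3)$ do not commute, it is trivial.
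Hence $\gamma_{12}\in\WP_n$.

Assume first that $f$ is the identity on $S_n$.
The subgroups $X_{12}$ and $X_{123}$ are the fixed subgroups of $H$ and of the symmetric group on $\{4,\ldots,n\}$,
so $\gamma_{12}$ preserves both.
By Nielsen's theorem, $\gamma_{12}$ acts on $X_{12}$ as the conjugation by some $u\in X_{12}$.
By~\eqref{eq-gen}, it conjugates $x_3$ by a word $v(x_1,x_2)$.
As it commutes with $H$, it conjugates every $x_l$ $(l\geq3)$ by the same word.
The equality $\gamma_{12}\gamma_{34}(x_5)=\gamma_{34}\gamma_{12}(x_5)$ says that $v(x_1,x_2)$ and $v(x_3,x_4)$ commute.
Hence $v=1$.

Now $\gamma_{32}$ fixes $x_1$, and therefore fixes $\gamma_{12}(x_1)=ux_1u^{-1}$.
It preserves both factors of $\langle x_1\rangle*X_{23}$, so it fixes each syllable of $ux_1u^{-1}$.
If $u\notin\langle x_1\rangle$, then $\gamma_{32}$ fixes $x_2$, and so does its conjugate $\gamma_{12}$ by $(1\,3)$.
Thus $u\in\langle x_2\rangle$, and $\gamma_{12}=\alpha_{12}^m$ for some $m$.
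If $u\in\langle x_1\rangle$, then $\gamma_{12}=\alpha_{21}^p$ and $\gamma_{32}=\alpha_{23}^p$ for some $p$,
and these commute only when $p=0$.
In both cases (2) holds.

Assume finally that $n=6$ and that $f$ is not inner on $S_6$.
Then $f$ sends transpositions and $3$-cycles to permutations without fixed points,
and preserves the cycle types of $4$-cycles and double transpositions.
Counting fixed points, we see that $H$ is transitive, and that each point stabilizer is generated by a $4$-cycle.
Such a $4$-cycle fixes exactly two indices $a$ and $b$, which are exchanged by an element of $H$.
So $\gamma_{12}$ preserves $X_{ab}$, and acts on it as the conjugation by an element that is fixed by the exchange of $x_a$ and $x_b$.
This element is trivial.
Hence $\gamma_{12}=1$, and (3) holds.
\end{proof}

%%%%%%%%%% Examples %%%%%%%%%%
\section{Examples}
The hypotheses of Theorem~\ref{th-main} on $n$ and on $f$ are both needed.

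\begin{example}
The group $\WP_2$ is equal to $F_2$.
Every pair of non-commuting elements gives an injective endomorphism of it, so Theorem~\ref{th-main} fails for $n=2$.
For $n\geq3$, forgetting all but two strands maps $\WP_n$ onto $F_2$.
Hence every subgroup of $\WP_n$ generated by two elements is the image of an endomorphism,
and Theorem~\ref{th-all} has no direct analogue for $\WP_n$.
\end{example}

The target $\Sigma_n$ in Theorem~\ref{th-main} cannot be enlarged to $\Aut(F)$.
This is the reason for the alternative (2) in Lemma~\ref{lem-dichotomy}.

\begin{example}
\label{ex-exotic}
Define an endomorphism $\iota$ of $F$ by $\iota(x_1)=x_1$ and $\iota(x_j)=x_jx_1x_j^{-1}$ for $j\geq2$.
It is injective, since these elements are part of a free basis of the normal closure of $x_1$.
For $\gamma\in\WP_n$, there are unique words $w_i$ of total exponent sum zero with $\gamma(x_i)=w_ix_iw_i^{-1}$.
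Put
\[
g(\gamma)(x_j)=\iota(w_j)\,x_j\,\iota(w_1)^{-1}\qquad(j=1,\ldots,n).
\]
Then $g(\gamma)\circ\iota=\iota\circ\gamma$.
As in Section~\ref{sec-multiplexing}, it follows that $g\colon\WP_n\to\IA_n$ is an injective homomorphism.
For an inner automorphism $w$ of total exponent sum $k$, we have $w_i=wx_i^{-k}$, and so $g(w)=\iota(w)$.
The elements $g(x_1),\ldots,g(x_n)$ thus have the same homology class.
Therefore $g$ is not conjugate in $\Aut(F)$ to any multiplexing.
\end{example}

We have not determined all embeddings of $\WP_n$ into $\Aut(F_n)$,
nor the non-injective endomorphisms of $\WB_3$ and $\WB_4$.

%%%%%%%%%% References %%%%%%%%%%
\end{document}
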